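\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\zhat{\widehat{\mathbb{Z}}^d}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\ba{\boldsymbol{a}}
\def\bb{\boldsymbol{b}}
\def\bk{\boldsymbol{k}}
\def\br{\boldsymbol{r}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bx{\boldsymbol{x}}
\def\by{\boldsymbol{y}}
\def\bz{\boldsymbol{z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Effective limit distribution of the Frobenius numbers]
{An elementary proof of the effective limit distribution of the Frobenius numbers}
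\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Li states that the normalized Frobenius numbers of the primitive
points in a dilated domain $T\cD\subset\R^d$ with piecewise smooth boundary
approach Marklof's limit law at the rate $T^{-\kappa}$. We give a short proof,
with $\kappa=d^{-3}$. It consists of counting integer $d\times(d-1)$ matrices in
one bounded region, a coordinate at a time, followed by M\"obius inversion.
\end{abstract}
\maketitle

\section{\bf Introduction}

Fix $d\geq3$ and put $n=d-1$. We write $\zhat$ for the integer vectors with
coprime coordinates, and $\zhat_{\geq2}$ for those among them whose coordinates
are all at least $2$. Given $\ba\in\zhat_{\geq2}$, call an integer
\emph{representable} if it equals $\ba\cdot\bk$ for some $\bk\in\Z^d_{\geq0}$.
The largest integer that is not representable is the Frobenius number $F(\ba)$.
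Its typical size is $s(\ba):=(a_1\cdots a_d)^{1/n}$, and we study the counting
function
$$\cN_R(U):=\#\Big\{\ba\in U\cap\zhat_{\geq2}:\
\frac{F(\ba)+\sum_{i=1}^d a_i}{s(\ba)}\leq R\Big\},\qquad U\subset\R^d,\ R>0.$$

For $d=3$, limit laws for $F(\ba)$ are due to Bourgain--Sinai \cite{BS},
Shchur--Sinai--Ustinov \cite{SSU} and Ustinov \cite{U}. In general the limit is
described by a covering radius. Let $G_0=\mathrm{SL}_n(\R)$ and
$\Gamma_0=\mathrm{SL}_n(\Z)$, and let $\Omega_0=G_0/\Gamma_0$ be the space of
unimodular lattices $A\Z^n$, with its invariant probability measure $\bar\mu_0$.
With $\Delta=\{\bx\in\R^n_{\geq0}:\sum x_i\leq1\}$, set
$$Q_0(L)=\inf\{t>0:\ t\Delta+L=\R^n\},\qquad
E_R=\{L\in\Omega_0:\ Q_0(L)\leq R\}.$$

\begin{Thm}[Marklof \cite{M}; see also \cite{St}]
If $\cD\subset\R^d_{>0}$ is bounded and $\partial\cD$ is a null set, then
$T^{-d}\cN_R(T\cD)$ tends to $\vol(\cD)\bar\mu_0(E_R)/\zeta(d)$ as
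$T\to\infty$.
\end{Thm}

Li \cite{L} obtained a power saving in this limit for domains with thin
boundary. His proof passes from the decay of matrix coefficients to expanding
horospheres, then to Farey points on them, and finally smooths the indicator
function of $E_R$. Our purpose is to prove Li's theorem without these steps.

\begin{Def}\label{thin}
For $\cD\subset\R^d$, let $V_\cD(r)$ be the volume of the set of points within
distance $r$ of $\partial\cD$ in the maximum norm. We say that $\cD$ has
\emph{thin boundary} if $V_\cD(r)\leq c_\cD r$ for some constant $c_\cD$ and all
$0<r\leq1$.
\end{Def}

\begin{Thm}\label{main}
Let $\kappa=d^{-3}$. For each $R>0$ there is $C_R\geq1$ such that, for all
measurable $\cD\subseteq(0,1)^d$ and all $T\geq1$,
\begin{equation}\label{maineq}
\Big|\frac{\cN_R(T\cD)}{T^d}-\frac{\vol(\cD)}{\zeta(d)}\,\bar\mu_0(E_R)\Big|
\leq C_RT^{-\kappa}+2^dV_\cD(T^{-\kappa}).
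\end{equation}
In particular, if $\cD$ has thin boundary, the left side is less than
$C_RC_\cD T^{-\kappa}$, where $C_\cD=2+2^dc_\cD$.
\end{Thm}

The last assertion is the main theorem of \cite{L}, with an explicit exponent and
with $\cD$ not required to be open or connected. In \cite{L}, thin boundary means
that $\partial\cD$ lies in finitely many smooth submanifolds of lower dimension,
and this hypothesis is used through the inequality of Definition \ref{thin}
(Lemma 4.10 and Remark 4.11 of the arXiv version). The inequality holds whenever
these submanifolds, with or without boundary or corners, are closed sets, because
$\partial\cD$ is then covered by finitely many Lipschitz images of $[0,1]^{d-1}$.
Some such reading is necessary: for arbitrary non-closed submanifolds
(\ref{maineq}) remains true, but a power saving can fail (Remark \ref{counter}).

Here is the idea. A primitive vector $\ba$ is the vector of maximal minors of a
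basis $X$ of $\Z^d\cap\ba^\perp$. Rescaling the rows of $X$ gives a matrix
$A\in G_0$, and $F(\ba)$ is read off from $Q_0(A\Z^n)$. In the coordinates
$(\ba,A)$, Lebesgue measure on matrices is a constant multiple of Lebesgue measure
times Haar measure. So the limit law expresses the fact that a count of integer
matrices is close to a volume. The error is easy to control, since the lattices of
$E_R$ have a \emph{bounded} set of representatives cut out by finitely many
\emph{linear} inequalities. This one observation takes the place of reduction
theory, estimates in the cusp, and any study of the boundary of $E_R$.

Counting sublattices through their integer bases is the method of Schmidt
\cite{S1}, whose results were applied to Frobenius numbers in \cite{AH,St}. The
closest earlier work is Schmidt's later paper \cite{S2}, which approaches
Marklof's theorem, with error terms, through integer matrices and sublattices. We
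have not been able to consult its text, and we claim neither this strategy nor the
exponent as new; what we offer is a complete argument of a few pages. Related
counts are obtained by ergodic methods in \cite{HK}. The link with covering radii
is due to Kannan \cite{K} (see also \cite{SS,AG}). That the level sets of $Q_0$
lie in hyperplanes was observed in \cite[Lemma 7]{M}. Lemma \ref{count} is a form
of Davenport's principle \cite{D}, and the density of primitive matrices is well
known \cite{EW}. We prove what we need of all this, quoting only Mahler's
criterion, Siegel's volume formula, the Hermite normal form and the divisor bound.

\medskip
\textbf{Organization of the paper.} Section 2 introduces the coordinates
$(\ba,A)$. Section 3 constructs the region of matrices and counts its integer
points in residue classes. Section 4 sieves for primitivity and proves Theorem
\ref{main}.

\textbf{Notation.} Vectors are columns, and $\bu\leq\bv$ is meant coordinatewise.
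Real $d\times n$ matrices are identified with $\R^N$, where $N=dn$. A box is a
product of intervals, and a point counts as an interval. The M\"obius and divisor
functions are $\mu$ and $\tau$; recall that $\tau(q)\ll q^\eps$ for every
$\eps>0$. Implied constants depend only on $d$, $R$ and $\eps$.

\section{\bf Integer Matrices and the Frobenius Numbers}

Let $\mu_0$ be the Haar measure on $G_0$ that induces $\bar\mu_0$. Siegel's volume
formula \cite{Si} (in this form, \cite[Section 3]{M}) says that, in the
coordinates $M=t^{1/n}A$ with $t>0$ and $A\in G_0$, Lebesgue measure on the
$n\times n$ matrices of positive determinant is
\begin{equation}\label{siegel}
dM=\zeta(2)\cdots\zeta(n)\,t^{n-1}\,dt\,d\mu_0(A).
\end{equation}

For a $d\times n$ matrix $X$, define $\ba(X)\in\R^d$ by
$$\det(X\,|\,\by)=\ba(X)\cdot\by\qquad(\by\in\R^d).$$
Up to sign, the coordinates of $\ba(X)$ are the maximal minors of $X$, and the
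last one is the determinant of the top $n\times n$ block. The vector $\ba(X)$ is
orthogonal to the columns of $X$, and $\ba(XW)=\det(W)\ba(X)$ for any $n\times n$
matrix $W$.

For $A\in G_0$, let $\widetilde A$ be the $d\times n$ matrix obtained by appending
a last row that makes every column sum to zero. For $\ba\in\R^d_{>0}$ put
$$\Phi(\ba,A):=s(\ba)\diag(\ba)^{-1}\widetilde A.$$
Note that $\Phi(\ba,A\gamma)=\Phi(\ba,A)\gamma$ for $\gamma\in\Gamma_0$.

\begin{Lem}\label{coord}
The map $\Phi$ is a bijection from $\R^d_{>0}\times G_0$ onto
$\{X:\ba(X)\in\R^d_{>0}\}$. If $X=\Phi(\ba,A)$, then $\ba(X)=\ba$, and in these
coordinates
$$dX=\zeta(2)\cdots\zeta(n)\,d\ba\,d\mu_0(A).$$
\end{Lem}

\begin{proof}
The top block $M$ of $X=\Phi(\ba,A)$ has determinant
$s(\ba)^n/(a_1\cdots a_n)=a_d$. So $X$ has rank $n$, and $\ba$ and $\ba(X)$ are two
vectors orthogonal to its columns with the same nonzero last coordinate. Hence they
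are equal, and $\Phi$ is injective. Conversely, if $\ba=\ba(X)\in\R^d_{>0}$, then
$s(\ba)^{-1}\diag(\ba)X$ has zero column sums and top block of determinant $1$, so
it is some $\widetilde A$.

Let $\ba'=(a_1,\dots,a_n)^t$, and let $\br^t$ be the last row of $X$. Orthogonality
gives $\br=-a_d^{-1}M^t\ba'$. For fixed $M$ we therefore have
$d\br=a_d^{1-n}d\ba'$, that is, $dX=a_d^{1-n}\,d\ba'\,dM$. Next,
$M=a_d^{1/n}mA$, where $m=(a_1\cdots a_n)^{1/n}\diag(\ba')^{-1}\in G_0$ depends
only on $\ba'$. For fixed $\ba'$, formula (\ref{siegel}) and the invariance of
$\mu_0$ give $dM=\zeta(2)\cdots\zeta(n)\,a_d^{n-1}\,da_d\,d\mu_0(A)$. The powers of
$a_d$ cancel.
\end{proof}

\begin{Lem}\label{orbits}
Let $\bb\in\zhat$. The integer matrices $X$ with $\ba(X)=\bb$ form a single right
$\Gamma_0$-orbit, and each of them is a basis of $\Z^d\cap\bb^\perp$. For any
integer $g\geq1$, the integer matrices with $\ba(X)=g\bb$ form $O(g^{n-1+\eps})$
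orbits.
\end{Lem}

\begin{proof}
Take a basis $X_0$ of $\Z^d\cap\bb^\perp$, and $\by\in\Z^d$ with $\bb\cdot\by=1$.
Then $(X_0\,|\,\by)$ is a basis of $\Z^d$, so $\ba(X_0)\cdot\by=\pm1$. Since
$\ba(X_0)$ is parallel to $\bb$, it equals $\pm\bb$, and after changing the sign of
a column we may assume that it equals $\bb$. The integer solutions of
$\ba(X)=g\bb$ are then exactly the matrices $X_0W$ with $W$ integral and
$\det W=g$. For $g=1$ this is the first claim. In general, the Hermite normal form
\cite[Chapter I]{C} shows that such $W$ form
$\sum_{g_1\cdots g_n=g}g_2g_3^2\cdots g_n^{n-1}\leq\tau(g)^ng^{n-1}$ orbits.
\end{proof}

By these two lemmas, each $\ba\in\zhat_{\geq2}$ determines a lattice
$L_{\ba}\in\Omega_0$ such that
\begin{equation}\label{La}
\Phi(\ba,A)\text{ is an integer matrix}\iff A\Z^n=L_{\ba}\qquad(A\in G_0).
\end{equation}

We next put the covering condition in a symmetric form. As $\Delta$ is compact,
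$L\in E_R$ if and only if $R\Delta+L=\R^n$. A vector in $\R^d$ with coordinate sum
$R$ is nonnegative exactly when its first $n$ coordinates form a point of
$R\Delta$. Applying this to $\bu-\widetilde A\bk$, we see that $A\Z^n\in E_R$ if and
only if
\begin{equation}\label{cover}
\text{for every $\bu\in\R^d$ with $\textstyle\sum u_i=R$ there is $\bk\in\Z^n$ with }
\widetilde A\bk\leq\bu.
\end{equation}

\begin{Thm}[Kannan \cite{K}, Aliev--Gruber \cite{AG}]\label{kannan}
For $\ba\in\zhat_{\geq2}$, we have $L_{\ba}\in E_R$ if and only if
$F(\ba)+\sum a_i\leq Rs(\ba)$.
\end{Thm}

\begin{proof}
Write $s=s(\ba)$ and $\sigma=\sum a_i$. Substituting $\bu=s^{-1}\diag(\ba)\bv$ in
(\ref{cover}) and using Lemma \ref{orbits}, we find that $L_{\ba}\in E_R$ if and
only if every $\bv\in\R^d$ with $\ba\cdot\bv=Rs$ satisfies $\bx\leq\bv$ for some
$\bx\in\Z^d\cap\ba^\perp$. Let $\bw=\lfloor\bv\rfloor$, taken coordinatewise. Such
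an $\bx$ exists if and only if $\ba\cdot\bw$ is representable, by the
correspondence $\bk=\bw-\bx$. The integer vectors $\bw$ that arise are exactly
those with $Rs-\sigma<\ba\cdot\bw\leq Rs$. Since $\ba$ is primitive, the condition
is thus that every integer in $(Rs-\sigma,Rs]$ be representable. This interval has
length at least $a_1$, so by adding multiples of $a_1$ the condition is equivalent
to $F(\ba)\leq Rs-\sigma$.
\end{proof}

\section{\bf Covering Radius and Lattice Point Counting}

Call a subset of $G_0$ \emph{polyhedral} if it is defined by a finite Boolean
combination of conditions $\ell(A)\leq\alpha$, where $\ell$ is a linear form in the
entries of $A$ and $\alpha\in\R$.

\begin{Lem}\label{poly}
For each $R>0$ there is a bounded polyhedral set $\cF_R\subset G_0$ which
$A\mapsto A\Z^n$ maps bijectively onto $E_R$. In particular
$\mu_0(\cF_R)=\bar\mu_0(E_R)$.
\end{Lem}

\begin{proof}
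Let $\bv$ be a shortest nonzero vector of $L\in E_R$. The projection of $L$ to
$\bv^\perp$ has covolume $\|\bv\|^{-1}$, and the balls of radius $R$ about its
points cover $\bv^\perp$. Thus $\|\bv\|\geq(2R)^{1-n}$. Mahler's criterion
\cite[Chapter V]{C} says that unimodular lattices whose nonzero vectors are
uniformly bounded away from $0$ have uniformly bounded bases. So there is
$c=c(R)\geq1$ such that every $L\in E_R$ has a basis in the compact set
$$\cB=\{A\in G_0:\ |A_{ij}|\leq c\text{ for all }i,j\}.$$

We claim that $\cB_R=\{A\in\cB:A\Z^n\in E_R\}$ is polyhedral. Let $A\in\cB$. In
(\ref{cover}) we may translate $\bu$ by $\widetilde A\Z^n$, so it is enough to test
those $\bu$ with all $u_i<c':=R+n^2c+1$. If $\widetilde A\bk\leq\bu$ for such a
$\bu$, then the coordinates of $\widetilde A\bk$ are less than $c'$ and sum to
zero, so they are bounded. Since $A^{-1}$ is bounded too, $\bk$ lies in a finite
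set $K$ depending only on $R$. Hence (\ref{cover}) fails if and only if, for some
map $\iota:K\to\{1,\dots,d\}$, there is $\bu$ with $\sum u_i=R$ and
$$u_i<m_i(A):=\min\big(\{c'\}\cup\{(\widetilde A\bk)_i:\ \iota(\bk)=i\}\big)
\qquad(1\leq i\leq d).$$
For a given $\iota$, such a $\bu$ exists if and only if $\sum_i m_i(A)>R$, which is
a finite system of linear inequalities in $A$. This proves the claim.

Finally, order matrices lexicographically by their entries, and let
$$\cF_R=\{A\in\cB_R:\ A\preceq A\gamma\text{ for all $\gamma\in\Gamma_0$ with }
A\gamma\in\cB\}.$$
Only the finitely many $\gamma\in\Gamma_0\cap\cB^{-1}\cB$ matter. So $\cF_R$ is
polyhedral, and it contains exactly one basis of each lattice in $E_R$.
\end{proof}

For $T\geq1$, $0<\delta\leq1$ and a box $B\subseteq[\delta,1]^d$, our region of
matrices is the Borel set
\begin{equation}\label{S}
S:=\Phi(TB\times\cF_R)\subset\R^N.
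\end{equation}

\begin{Lem}\label{lines}
We have $S\subseteq[-H,H]^N$ with $H=ncT^{1/n}/\delta$. Every line parallel to a
coordinate axis meets $S$ in a union of at most $h$ disjoint intervals, where $h$
depends only on $d$ and $R$.
\end{Lem}

\begin{proof}
The first assertion holds because $s(\ba)/a_i\leq T^{d/n}/(\delta T)=T^{1/n}/\delta$
on $TB$, while the entries of $\widetilde A$ are at most $nc$ in absolute value.

Let $X(t)$ be a matrix in which one entry is $t$ and the others are fixed. Then
$\ba(t):=\ba(X(t))$ is an affine function of $t$, so $J=\{t:\ba(t)\in TB\}$ is an
interval. On $J$ write $X(t)=\Phi(\ba(t),A(t))$ and $s(t)=s(\ba(t))$, so that
$A_{ij}(t)=a_i(t)X_{ij}(t)/s(t)$. Consider one of the conditions
$\ell(A)\leq\alpha$ defining $\cF_R$. We have $\ell(A(t))=p(t)/s(t)$ for a
polynomial $p$ of degree at most $2$. Every solution of $\ell(A(t))=\alpha$ is a
root of the polynomial $p^n-\alpha^ns^n$, whose degree is at most $2n$. If this
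polynomial vanishes identically, then $\ell(A(t))$ is constant on $J$ by
continuity. In either case, at most $2n$ points cut $J$ into intervals on each of
which the condition is always true or always false. The number of conditions
depends only on $d$ and $R$.
\end{proof}

\begin{Lem}\label{count}
For $\bz\in\Z^N$ and any integer $1\leq q\leq H$,
$$\big|\,q^N\#\big(S\cap(\bz+q\Z^N)\big)-\vol(S)\big|\leq Nhq(3H)^{N-1}.$$
\end{Lem}

\begin{proof}
On $[-H,H]$, let $\lambda$ be Lebesgue measure and let $\nu_i$ give mass $q$ to each
point of $z_i+q\Z$. These measures have total mass at most $3H$, and
$|\nu_i(I)-\lambda(I)|\leq q$ for every interval $I$. We must compare
$(\nu_1\times\dots\times\nu_N)(S)$ with $\lambda^N(S)$. Replace the factors $\nu_i$
by $\lambda$ one at a time. By Fubini's theorem and Lemma \ref{lines}, each
replacement changes the measure of $S$ by at most $hq(3H)^{N-1}$.
\end{proof}

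\section{\bf Primitive Matrices and Effective Equidistribution}

\begin{Prop}\label{box}
Let $\eps>0$, $0<\delta\leq1$ and $T>1/\delta$. For every box
$B\subseteq[\delta,1]^d$,
$$\frac{\cN_R(TB)}{T^d}=\frac{\vol(B)}{\zeta(d)}\,\bar\mu_0(E_R)
+O\big(\delta^{1-N}T^{-1/n+\eps}\big).$$
\end{Prop}

\begin{proof}
We may assume that $\eps$ is small. Let $S$ be as in (\ref{S}). By Lemmas
\ref{coord} and \ref{poly}, $S$ meets each $\Gamma_0$-orbit at most once, and
\begin{equation}\label{volS}
\vol(S)=\zeta(2)\cdots\zeta(n)\,T^d\vol(B)\,\bar\mu_0(E_R)\ll T^d.
\end{equation}
For an integer matrix $X$, let $g(X)$ be the greatest common divisor of the
coordinates of $\ba(X)$. The integer points of $TB$ have all coordinates at least
$2$. By (\ref{La}), Theorem \ref{kannan} and Lemma \ref{poly}, the map
$X\mapsto\ba(X)$ is a bijection from $\{X\in S\cap\Z^N:g(X)=1\}$ onto the set
counted by $\cN_R(TB)$. Therefore
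$$\cN_R(TB)=\sum_{q\geq1}\mu(q)P_q,\qquad
P_q:=\#\{X\in S\cap\Z^N:\ q\mid g(X)\}.$$
We split the sum at $Y=T^{1/n}\leq H$.

\smallskip
\textbf{Step (i)} Small moduli. A prime $p$ divides $g(X)$ exactly when the columns
of $X$ are dependent modulo $p$. Choosing independent columns one after another
shows that the proportion of such matrices modulo $p$ is
$$\rho(p)=1-\prod_{j=2}^d(1-p^{-j})\leq\sum_{j\geq2}p^{-j}\leq2p^{-2}.$$
For squarefree $q$, the condition $q\mid g(X)$ thus selects $\rho(q)q^N$ residue
classes modulo $q$, where $\rho(q)=\prod_{p\mid q}\rho(p)\leq\tau(q)q^{-2}$. If
$q\leq Y$, Lemma \ref{count} gives
$P_q=\rho(q)\vol(S)+O(\tau(q)q^{-1}H^{N-1})$. Moreover
$$\sum_{q\geq1}\mu(q)\rho(q)=\prod_p(1-\rho(p))=\frac1{\zeta(2)\cdots\zeta(d)},$$
and the terms with $q>Y$ contribute $O(Y^{-1+\eps})$ to this series. Hence
\begin{equation}\label{small}
\sum_{q\leq Y}\mu(q)P_q=\frac{\vol(S)}{\zeta(2)\cdots\zeta(d)}
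+O\big(T^dY^{-1+\eps}+H^{N-1}Y^\eps\big).
\end{equation}

\textbf{Step (ii)} Large moduli. If $X\in S\cap\Z^N$ and $g(X)=g$, then
$\ba(X)=g\bb$ for one of at most $(T/g)^d$ primitive vectors $\bb$. By Lemma
\ref{orbits}, each $\bb$ accounts for $O(g^{n-1+\eps})$ orbits, hence for at most
that many points of $S$. So there are $O(T^dg^{-2+\eps})$ such $X$, and
\begin{equation}\label{large}
\sum_{q>Y}P_q\ll T^d\sum_{g>Y}\tau(g)g^{-2+\eps}\ll T^dY^{-1+2\eps}.
\end{equation}

Since $H^{N-1}\ll\delta^{1-N}T^{d-1/n}$ and $Y^{2\eps}\leq T^\eps$, the proposition
follows from (\ref{volS}), (\ref{small}) and (\ref{large}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $T=1$ the left side of (\ref{maineq}) is at most $1$, so let $T>1$. Put
$\delta=T^{-\kappa}$, so that $\delta T>1$, and tile $\R^d$ by the cubes
$\delta(\bk+[0,1)^d)$ with $\bk\in\Z^d$.

At most $\delta^{-d}$ of these cubes are contained in $\cD$. Each of them lies in
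$[\delta,1]^d$, because $\cD\subseteq(0,1)^d$. Apply Proposition \ref{box} to each,
with $\eps=1/n-1/d$. As $d+N=d^2$ and $\delta^{-d^2}=T^{1/d}$, the errors add up to
$$O\big(\delta^{-d}\,\delta^{1-N}\,T^{-1/d}\big)=O(\delta).$$

Any other cube that meets $\cD$ also meets $\partial\cD$, so these cubes have total
volume at most $V_\cD(\delta)$. After dilation by $T$, each contains at most
$(2\delta T)^d$ integer points. Their contributions to $T^{-d}\cN_R(T\cD)$ and to
the main term therefore both lie in $[0,2^dV_\cD(\delta)]$. This proves
(\ref{maineq}).
\end{proof}

\begin{Rem}\label{counter}
This remark, which the proof does not use, shows that non-closed submanifolds
cannot be admitted freely in the definition of thin boundary. For smooth
$\varphi:(0,1)\to[\frac12,\frac34]$, the set
$\cD_\varphi=\{\bx\in(0,1)^d:x_d<\varphi(x_1)\}$ is open and connected. Its boundary
lies in the union of $2d$ hyperplanes and the smooth connected hypersurface
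$\{0<x_1<1,\ x_d=\varphi(x_1)\}$.

Fix $R$ so large that $\omega:=\bar\mu_0(E_R)/\zeta(d)>0$, and start from
$\varphi_1=\frac12$ and $T_0=1$. Given $\varphi_j$, smooth on $[0,1]$, use Theorem
\ref{main} to choose $T_j\geq(2T_{j-1})^j$ for which the left side of
(\ref{maineq}) for $\cD_{\varphi_j}$ is less than $\omega/(20T_{j-1})$. Let
$\varphi_{j+1}=\varphi_j+\beta_j$, where $0\leq\beta_j\leq\frac14$ is smooth, is
supported in $(1/T_j,1/T_{j-1})$, vanishes on $T_j^{-1}\Z$, and has integral at
least $1/(10T_{j-1})$. The limit $\varphi$ is smooth on $(0,1)$. The sets
$T_j\cD_\varphi$ and $T_j\cD_{\varphi_j}$ contain the same integer points, while
$\vol(\cD_\varphi)\geq\vol(\cD_{\varphi_j})+1/(10T_{j-1})$. So the error for
$\cD_\varphi$ at $T=T_j$ exceeds
$\omega/(20T_{j-1})\geq\omega T_j^{-1/j}/20$, and no power saving holds.
\end{Rem}

\begin{thebibliography}{SSU}

\bibitem[AG]{AG} I. Aliev and P. M. Gruber, \emph{An optimal lower bound for the
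Frobenius problem}, J. Number Theory 123 (2007), 71--79.

\bibitem[AH]{AH} I. Aliev and M. Henk, \emph{Integer knapsacks: average behavior of
the Frobenius numbers}, Math. Oper. Res. 34 (2009), 698--705.

\bibitem[BS]{BS} J. Bourgain and Ya. G. Sinai, \emph{Limit behaviour of large
Frobenius numbers}, Russian Math. Surveys 62 (2007), 713--725.

\bibitem[C]{C} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers},
Springer, 1971.

\bibitem[D]{D} H. Davenport, \emph{On a principle of Lipschitz}, J. London Math.
Soc. 26 (1951), 179--183.

\bibitem[EW]{EW} S. Elizalde and K. Woods, \emph{The probability of choosing
primitive sets}, J. Number Theory 125 (2007), 39--49.

\bibitem[HK]{HK} T. Horesh and Y. Karasik, \emph{Equidistribution of primitive
lattices in $\R^n$}, Q. J. Math. 74 (2023), 1253--1294.

\bibitem[K]{K} R. Kannan, \emph{Lattice translates of a polytope and the Frobenius
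problem}, Combinatorica 12 (1992), 161--177.

\bibitem[L]{L} H. Li, \emph{Effective limit distribution of the Frobenius numbers},
Compos. Math. 151 (2015), 898--916; arXiv:1101.3021.

\bibitem[M]{M} J. Marklof, \emph{The asymptotic distribution of Frobenius numbers},
Invent. Math. 181 (2010), 179--207.

\bibitem[SS]{SS} H. E. Scarf and D. F. Shallcross, \emph{The Frobenius problem and
maximal lattice free bodies}, Math. Oper. Res. 18 (1993), 511--515.

\bibitem[S1]{S1} W. M. Schmidt, \emph{The distribution of sublattices of $\Z^m$},
Monatsh. Math. 125 (1998), 37--81.

\bibitem[S2]{S2} W. M. Schmidt, \emph{Integer matrices, sublattices of $\Z^m$, and
Frobenius numbers}, Monatsh. Math. 178 (2015), 405--451.

\bibitem[SSU]{SSU} V. Shchur, Ya. Sinai and A. Ustinov, \emph{Limiting distribution
of Frobenius numbers for $n=3$}, J. Number Theory 129 (2009), 2778--2789.

\bibitem[Si]{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers},
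Ann. of Math. 46 (1945), 340--347.

\bibitem[St]{St} A. Str\"ombergsson, \emph{On the limit distribution of Frobenius
numbers}, Acta Arith. 152 (2012), 81--107.

\bibitem[U]{U} A. V. Ustinov, \emph{On the distribution of Frobenius numbers with
three arguments}, Izv. Math. 74 (2010), 1023--1049.

\end{thebibliography}
\end{document}
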